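\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Cl}{Cl}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\J{\mathcal J}
\def\cC{\mathcal C}
\def\cK{\mathcal K}
\def\ep{\varepsilon}
\def\ip#1#2{\langle #1,#2\rangle}

\begin{document}

\title{Minor summation formulae of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chern et al.\ factorised $\det(AXB^t+BX'A^t)$ into two sums of minors
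when $X'+X^t$ is the all-ones matrix. We remove this hypothesis: if
$X'+X^t$ has rank~$k$, the determinant is a sum of $2^{k-1}$ explicit
products of such sums. We then determine all matrices $Z$ for which
$\det(CZC^t)$ factorises. Finally, if $Z+Z^t$ has rank~$r$, we use pairs
of doubly even codes to write $\det(CZC^t)$ as a sum of few squares of
minor sums. The number of squares is best possible for $r\le9$, and in
general it is $O(2^{0.42r})$, whatever the sizes of the matrices.
Applications include quaternionic and octonionic versions of Byun's
minor summation formula.
\end{abstract}

\maketitle

\section{Introduction and statement of main results}

By Lindstr\"om's theorem \cite{Lind}, families of {\it non-intersecting
paths} with prescribed end points are counted by determinants. When the
end points are free, one has to add up the maximal minors of a
rectangular matrix. Okada \cite{Okada} expressed this sum as a Pfaffian
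(see also Stembridge \cite{Stem}), and Ishikawa and Wakayama \cite{IsWa}
did the same for sums in which the minors carry Pfaffian weights.

We write $[n]=\{1,\dots,n\}$. For a matrix $M$, the symbols $M_I$, $M^J$
and $M_{I,J}$ stand for the submatrices with rows in~$I$, with columns
in~$J$, and with both. Juxtaposition inside a determinant, as in
$\det(A^I\,B^J)$, means concatenation. Skew-symmetric matrices have zero
diagonal. A {\it minor sum} of an $m\times N$ matrix $C$ is a linear
combination of its maximal minors $\det C^I$, $|I|=m$, with coefficients
that do not depend on~$C$.

Byun \cite[Theorem~2.4]{Byun} found that the square of the simplest
minor sum is a determinant:
\begin{equation}\label{eq:Byun}
\Bigg(\sum_{|I|=m}\det C^I\Bigg)^2=\det\bigl(C(2U_N+\Id_N)C^t\bigr),
\end{equation}
where $U_N$ has $1$'s above the diagonal and $0$'s elsewhere. Chern et
al.\ \cite{Chern} extended this to a factorisation involving two
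matrices. To state it, let $A$ and $B$ be $m\times n$ matrices, let $X$
be an $n\times n$ matrix, and let $Q$ be an $n\times p$ matrix, $p\ge0$.
Put
\begin{equation}\label{eq:F}
F_{A,B}(X;Q)=
\sum_{\substack{I,J\subseteq[n]\\ |I|=(m+p)/2,\ |J|=(m-p)/2}}
\det(Q_I\,X_{I,J})\,\det(A^I\,B^J),
\end{equation}
which is zero if $m-p$ is odd or negative.

\begin{theorem}[{\cite[Theorem~3]{Chern}}]\label{thm:old}
Let $\J$ be the $n\times n$ all-ones matrix. Let $Q$ be the empty matrix
if $m$ is even, and the all-ones column if $m$ is odd. Then
$$
\det\bigl(AXB^t+B(\J-X^t)A^t\bigr)=F_{A,B}(X;Q)\,F_{B,A}(\J-X^t;Q).
$$
\end{theorem}

The purpose of this article is to answer three questions raised by this
theorem. What happens if $\J$ is replaced by an arbitrary matrix? Are
there further factorisations of this kind? And when there is no
factorisation, how many terms are needed?

Our first main result answers the first question. It holds over any
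commutative ring.

\begin{theorem}\label{thm:main1}
Let $m,n,k$ be positive integers. Let $A,B$ be $m\times n$ matrices,
$X,X'$ be $n\times n$ matrices, and $P,Q$ be $n\times k$ matrices with
$X'+X^t=PQ^t$. Then
\begin{equation}\label{eq:main1}
\det(AXB^t+BX'A^t)=
\sum_{\substack{K\subseteq[k]\\ |K|\equiv m\ (\mathrm{mod}\ 2)}}
F_{A,B}(X;Q^K)\,F_{B,A}(X';P^K).
\end{equation}
\end{theorem}

Every pair $X,X'$ is covered, for a suitable $k$. For $k=1$ the sum has
one term, and if $P=Q$ is the all-ones column we obtain both cases of
Theorem~\ref{thm:old}. For $X=O$ only the sets with $|K|=m$ contribute,
and we obtain the Cauchy--Binet formula.

For the other two questions it is better to work with a single
rectangular matrix. We have
\begin{equation}\label{eq:block}
AXB^t+BX'A^t=CZC^t,\qquad C=(A\,B),\quad
Z=\begin{pmatrix}O&X\\X'&O\end{pmatrix},
\end{equation}
and from now on we allow $Z$ to be any $N\times N$ matrix. The relevant
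parameter is
$$
r=\rk(Z+Z^t).
$$
It equals $0$ in the (squared) formula of Ishikawa and Wakayama, $1$ in
\eqref{eq:Byun}, and $2$ in Theorem~\ref{thm:old}. Our second main
result says that, apart from the Cauchy--Binet factorisation, nothing
factorises beyond this range.

\begin{theorem}\label{thm:main2}
Let $Z$ be a complex $N\times N$ matrix and let $C$ be an $m\times N$
matrix of indeterminates, $m\ge1$. If $\rk Z\le m$ or $\rk(Z+Z^t)\le2$,
then $\det(CZC^t)$ is a product of two (possibly vanishing) minor sums.
In all other cases it is an irreducible polynomial over~$\C$.

In particular, for complex $X,X'$ and indeterminate $A,B$, the
determinant in \eqref{eq:main1} is irreducible if and only if\/
$\rk(X'+X^t)\ge2$ and\/ $\rk X+\rk X'>m$.
\end{theorem}

We turn to the third question. For an $m\times p$ matrix $W$ and a
skew-symmetric $m\times m$ matrix $Y$, define the {\it bordered
Pfaffian}
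\begin{equation}\label{eq:bord}
\Pf(W\mid Y)=\sum_{S\subseteq[m],\ |S|=p}
(-1)^{\inv(S,S^c)}\det(W_S)\Pf(Y_{S^c,S^c}).
\end{equation}
Here $S^c=[m]\setminus S$, and $\inv(S,S^c)$ counts the pairs
$(i,j)\in S\times S^c$ with $i>j$. Pfaffians of odd size are~$0$, and
the empty Pfaffian is~$1$. Up to sign, \eqref{eq:bord} is the Pfaffian
of $\left(\begin{smallmatrix}O&W^t\\-W&Y\end{smallmatrix}\right)$.

A complex matrix $Z$ with $\rk(Z+Z^t)\le r$ can be written as $Y+WW^t$,
where $Y$ is skew-symmetric and $W$ has $r$ columns. A classical
expansion then expresses $\det(CZC^t)$ as a sum of $2^{r-1}$ squares of
bordered Pfaffians, indexed by subsets of $[r]$. It turns out that these
Pfaffians can be collected into large groups {\it before} squaring.

A {\it code} of length $r$ is a non-empty family of subsets of $[r]$
that is closed under symmetric difference. It is thus a vector space
over~$\mathbb F_2$. The {\it weight} of a member is its cardinality, and
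the code is {\it doubly even} if all weights are divisible by~$4$. Our
third main result, again valid over any commutative ring, is the
following.

\begin{theorem}\label{thm:main3}
Let $\cC_1$ and $\cC_2$ be doubly even codes of length $r\ge1$ that have
no non-zero weight in common. There are signs $\ep(K)=\pm1$,
$K\subseteq[r]$, depending only on the codes and given
by~\eqref{eq:signs}, with the following property. For every $m\times N$
matrix $C$, every skew-symmetric $N\times N$ matrix $Y$, and every
$N\times r$ matrix $W$, we have
\begin{equation}\label{eq:main3}
\det\bigl(C(Y+WW^t)C^t\bigr)
=\sum_{\cK}\Bigg(\sum_{|I|=m}\det(C^I)\sum_{K\in\cK}
\ep(K)\Pf(W_{I,K}\mid Y_{I,I})\Bigg)^2.
\end{equation}
Here $\cK$ runs over the $2^{\,r-1-\dim\cC_1-\dim\cC_2}$ cosets of
$\cC_1+\cC_2$ whose members have cardinality congruent to $m$
modulo~$2$.
\end{theorem}

For a complex matrix $Z$, let $\sigma_m(Z)$ be the least number of
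complex minor sums of $C$ whose squares add up to $\det(CZC^t)$. Since
$u^2+v^2=(u+\sqrt{-1}\,v)(u-\sqrt{-1}\,v)$, the least number of {\it
products} of two minor sums that add up to $\det(CZC^t)$ is
$\lceil\sigma_m(Z)/2\rceil$. Our last main result estimates these
numbers.

\begin{theorem}\label{thm:main4}
Let $Z$ be a complex $N\times N$ matrix with $r=\rk(Z+Z^t)\ge1$.
\begin{enumerate}
\item[(a)] For all $m$ we have
$\sigma_m(Z)\le 2^{\lceil\log_2r\rceil}$ if $r\le9$, and
$\sigma_m(Z)\le256$ if $r\le24$. For all $m$ and $r$ we have
$\sigma_m(Z)\le c\cdot2^{0.42r}$, where $c$ is an absolute constant.
\item[(b)] If $m\ge2$ and $\rk Z\ge m+4r$, then
$\sigma_m(Z)\ge2^{\lceil\log_2r\rceil}$.
\end{enumerate}
Hence, under the hypotheses of\/ {\rm(b)}, the exact values of
$\sigma_m(Z)$ for $r=1,2,\dots,9$ are $1,2,4,4,8,8,8,8,16$.
\end{theorem}

\begin{remark}
In the situation of \eqref{eq:block} we have $r=2k$, where
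$k=\rk(X'+X^t)$. Suppose that $m\ge2$ and $\rk X+\rk X'\ge m+8k$. Then
the least number of products is exactly $1,2,4,4$ for $k=1,2,3,4$. Thus
\eqref{eq:main1} is as short as possible for $k\le3$, but not for $k=4$.
For large $k$, its $2^{k-1}$ products can be replaced by $O(2^{0.84k})$.
We have not determined $\sigma_m(Z)$ for $r\ge10$. In particular, we do
not know whether exponential growth in $r$ is necessary.
\end{remark}

\begin{remark}\label{rem:credit}
Several of our tools are classical. The factorisation of a bordered
skew-symmetric determinant into two Pfaffians, and the expansion that
gives \eqref{eq:main3} when both codes are zero, go back to Cayley; see
\cite{Knuth} for the history. Proposition~\ref{prop:rankk} below extends
the rank-$1$ formulae of \cite[Sec.~2]{Chern}. It is a relative of
Cartan's bilinear expression of the minors of a skew-symmetric matrix
through Pfaffians, made explicit by Balogh, Harnad and Hurtubise
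\cite{BHH}. The operators in its proof, and the link between Pfaffians
and products of vectors in a Clifford algebra, belong to the theory of
spinors \cite{Chev}.

It is also known that a single doubly even code cuts a smaller module
out of a Clifford algebra; see \cite{Doran}, and \cite{Duncan} for the
Golay code. Related constructions of square identities appear
in~\cite{LMO}. One code cannot give fewer than $2^{r/2-1}$ squares in
\eqref{eq:main3}, because a doubly even code is self-orthogonal. This is
the order of magnitude in the Hurwitz--Radon theorem \cite{Shapiro}. We
get below it by letting two codes with different weights act on opposite
sides, a device that we have not seen elsewhere.
\end{remark}

The article is arranged as follows. Section~\ref{sec:aux} contains two
expansions of bordered Pfaffians. In Section~\ref{sec:rankk} we evaluate
the determinant of a skew-symmetric plus a rank-$k$ matrix and deduce
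Theorem~\ref{thm:main1}. Theorems~\ref{thm:main2}, \ref{thm:main3}
and~\ref{thm:main4} are proved in Sections~\ref{sec:irr},
\ref{sec:codes} and~\ref{sec:count}, respectively.
Section~\ref{sec:appl} gives applications to Byun's formula, to the
Cauchy--Binet formula, and to products of sums of squares.

Both \eqref{eq:main1} (with $X'=PQ^t-X^t$) and \eqref{eq:main3} are
polynomial identities with integer coefficients. We may therefore work
over $\C$ throughout.

\section{Two expansions of bordered Pfaffians}\label{sec:aux}

Let $\theta_1,\dots,\theta_m$ be the generators of an exterior algebra,
and let $\theta_I$ be the product of the $\theta_i$, $i\in I$, in
increasing order. To an $m\times p$ matrix $W$ and a skew-symmetric
$m\times m$ matrix $Y$ we attach the elements
$$
\omega_j=\sum_iW_{i,j}\theta_i\quad(1\le j\le p),\qquad
\eta=\sum_{i<j}Y_{i,j}\theta_i\theta_j.
$$
Then $\omega_1\cdots\omega_p=\sum_{|S|=p}\det(W_S)\theta_S$ and
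$\exp\eta=\sum_S\Pf(Y_{S,S})\theta_S$. Comparison with \eqref{eq:bord}
gives
\begin{equation}\label{eq:gf}
\omega_1\cdots\omega_p\exp\eta
=\sum_{I\subseteq[m]}\Pf(W_I\mid Y_{I,I})\,\theta_I.
\end{equation}

The first lemma is the bordered form of the formula of Ishikawa and
Wakayama~\cite{IsWa}.

\begin{lemma}\label{lem:IW}
Let $C$ be an $m\times N$ matrix, $W$ an $N\times p$ matrix, and $Y$ a
skew-symmetric $N\times N$ matrix. Then
$$
\Pf(CW\mid CYC^t)=\sum_{I\subseteq[N],\ |I|=m}
\det(C^I)\Pf(W_I\mid Y_{I,I}).
$$
\end{lemma}

\begin{proof}
Write down \eqref{eq:gf} for $(W,Y)$, with $N$ generators, and apply the
algebra homomorphism $\theta_j\mapsto\sum_{i=1}^mC_{i,j}\theta_i$. It
sends the elements attached to $(W,Y)$ to those attached to
$(CW,CYC^t)$. For $|I|=m$ it sends $\theta_I$ to
$\det(C^I)\theta_{[m]}$. Now compare the coefficients of $\theta_{[m]}$.
\end{proof}

The second lemma is proved in \cite[Sec.~3]{Chern} in the cases where
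$Q$ is empty or the all-ones column.

\begin{lemma}\label{lem:F}
With the notation of \eqref{eq:F}, suppose that $m=p+2\ell$ with an
integer $\ell\ge0$. Then
$$
\Pf(AQ\mid AXB^t-BX^tA^t)=(-1)^{\binom\ell2}F_{A,B}(X;Q).
$$
\end{lemma}

\begin{proof}
Put $\alpha_i=\sum_sA_{s,i}\theta_s$, $\beta_j=\sum_sB_{s,j}\theta_s$
and $\chi_j=\sum_iX_{i,j}\alpha_i$. The elements attached to the pair on
the left-hand side are $\omega_j=\sum_iQ_{i,j}\alpha_i$ and
$\eta=\sum_j\chi_j\beta_j$. Writing $\alpha_I,\beta_J,\chi_J$ for
increasing products, we have
$$
\frac{\eta^\ell}{\ell!}=\sum_{|J|=\ell}\ \prod_{j\in J}\chi_j\beta_j
=(-1)^{\binom\ell2}\sum_{|J|=\ell}\chi_J\beta_J.
$$
Moreover,
$\omega_1\cdots\omega_p\chi_J
=\sum_{|I|=p+\ell}\det(Q_I\,X_{I,J})\alpha_I$
and $\alpha_I\beta_J=\det(A^I\,B^J)\theta_{[m]}$. The claim follows
from~\eqref{eq:gf}.
\end{proof}

\section{The determinant of a skew-symmetric plus a rank-$k$ matrix}
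\label{sec:rankk}

Throughout this section, $a$ and $b$ are $m\times k$ matrices, $k\ge1$,
with rows $a_i,b_i\in\C^k$, and $Y$ is a skew-symmetric $m\times m$
matrix. We put
$$
T=Y+ba^t,\qquad Y'=Y+ba^t-ab^t.
$$
Thus $Y'$ is skew-symmetric and $T=Y'+ab^t$.

\begin{proposition}\label{prop:rankk}
We have
\begin{equation}\label{eq:rankk}
\det(Y+ba^t)=\sum_{K\subseteq[k]}\Pf(a^K\mid Y)\Pf(b^K\mid Y').
\end{equation}
\end{proposition}

The idea of the proof is to make $T$ triangular, after which both sides
become products. Let $e_1,\dots,e_k$ be the standard basis of $\C^k$.
Give the exterior algebra $\bigwedge\C^k$ the symmetric bilinear form
$\ip\cdot\cdot$ for which the increasing products $e_K$,
$K\subseteq[k]$, are orthonormal. Define
$$
\Psi(a,Y)=\sum_{K\subseteq[k]}\Pf(a^K\mid Y)\,e_K.
$$
For $v\in\C^k$, the adjoint of $\xi\mapsto v\wedge\xi$ is the
contraction $\iota_v$, given by
$$
\iota_v(v_1\wedge\dots\wedge v_p)=\sum_{j=1}^p(-1)^{j-1}\ip v{v_j}\,
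v_1\wedge\dots\wedge\widehat{v_j}\wedge\dots\wedge v_p.
$$
For $u,v\in\C^k$ put $D(u,v)\xi=u\wedge\xi-\iota_v\xi$. The adjoint of
$D(v,u)$ is $-D(u,v)$, and $D(u,v)^2=-\ip uv$. Therefore
\begin{equation}\label{eq:adj}
\ip{D(u,v)\xi}{D(v,u)\xi'}=\ip uv\ip\xi{\xi'}.
\end{equation}

The next lemma is a form of Wick's theorem.

\begin{lemma}\label{lem:Wick}
If $T$ is lower triangular, then
$\Psi(a,Y)=D(a_1,b_1)\cdots D(a_m,b_m)\,1$.
\end{lemma}

\begin{proof}
The hypothesis says that $Y_{i,j}=-\ip{b_i}{a_j}$ for $i<j$. Expanding
the Pfaffians in \eqref{eq:bord}, we find
$$
\Psi(a,Y)=\sum_\mu\operatorname{sgn}(\mu)
\prod_{(i,j)\in\mu}Y_{i,j}\cdot a_{s_1}\wedge\dots\wedge a_{s_p}.
$$
Here $\mu$ runs over the partial matchings of $[m]$, with pairs written
as $(i,j)$, $i<j$, and $s_1<\dots<s_p$ are the unmatched elements. The
sign is that of the permutation which lists first the pairs and then
$s_1,\dots,s_p$.

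Let $\Psi_0$ be the corresponding sum for the index set $\{2,\dots,m\}$.
The matchings that leave $1$ unmatched contribute $a_1\wedge\Psi_0$.
Every other matching arises exactly once from a matching $\mu$ of
$\{2,\dots,m\}$ by pairing $1$ with one of its unmatched elements $s_j$.
This multiplies the sign by $(-1)^{j-1}$ and replaces the vector
$a_{s_j}$ by the scalar $Y_{1,s_j}=-\ip{b_1}{a_{s_j}}$. These matchings
therefore contribute $-\iota_{b_1}\Psi_0$. Hence
$\Psi(a,Y)=D(a_1,b_1)\Psi_0$, and we conclude by induction on~$m$.
\end{proof}

Call the triple $(a,b,Y)$ {\it regular} if all leading principal minors
of $T$ are non-zero. Call it {\it triangular} if, in addition, $T$ is
lower triangular.

\begin{lemma}\label{lem:tri}
The regular triples are Zariski dense in the space of all triples. For
every regular triple there is a triangular one with the same values of
$\Psi(a,Y)$, $\Psi(b,Y')$ and $\det T$. Both statements remain true
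within the class of triples with $a=b$, and within the class of real
triples with $a=b$.
\end{lemma}

\begin{proof}
Regularity is a Zariski open condition on a vector space. It holds when
all $a_i$ and $b_i$ equal $e_1$ and $Y_{i,j}=-1$ for $i<j$, since $T$ is
then lower unitriangular. This gives density in all three classes.

For a regular triple, Gaussian elimination yields $T=LU$ with $L$ lower
triangular and $U$ upper unitriangular. Put $g=(U^{-1})^t$. Then
$\det g=1$, and $gTg^t=gL$ is lower triangular and non-singular. Replace
$(a,b,Y)$ by $(ga,gb,gYg^t)$, which belongs to the same class. This
replaces $T$ by $gTg^t$ and $Y'$ by $gY'g^t$. By Lemma~\ref{lem:IW} with
$C=g$, all bordered Pfaffians involved are unchanged.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rankk}]
The right-hand side of \eqref{eq:rankk} is $\ip{\Psi(a,Y)}{\Psi(b,Y')}$.
By Lemma~\ref{lem:tri} we may assume that $T$ is lower triangular.
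Lemma~\ref{lem:Wick} then applies both to $(a,b,Y)$ and to $(b,a,Y')$.
Using \eqref{eq:adj} $m$ times, we get
$$
\ip{\Psi(a,Y)}{\Psi(b,Y')}=\prod_{i=1}^m\ip{a_i}{b_i}
=\prod_{i=1}^mT_{i,i}=\det T.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
Take $a=AQ$, $b=BP$ and $Y=AXB^t-BX^tA^t$. Since $PQ^t=X'+X^t$, we have
$$
T=AXB^t+BX'A^t,\qquad Y'=BX'A^t-A(X')^tB^t.
$$
If $m-|K|$ is odd or negative, the term indexed by $K$ in
\eqref{eq:rankk} vanishes. If $m-|K|=2\ell\ge0$, then Lemma~\ref{lem:F}
shows that its two factors are $(-1)^{\binom\ell2}F_{A,B}(X;Q^K)$ and
$(-1)^{\binom\ell2}F_{B,A}(X';P^K)$. The signs cancel, and
\eqref{eq:main1} follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:main2}}\label{sec:irr}

Put $\Delta(C)=\det(CZC^t)$, and write $Z(u,v)=uZv^t$ for row vectors
$u,v\in\C^N$.

If $\rk Z\le m$, then $Z=PQ^t$ with $N\times m$ matrices $P$ and $Q$. So
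$\Delta=\det(CP)\det(CQ)$, and both factors are minor sums by the
Cauchy--Binet formula. If $\rk(Z+Z^t)\le2$, then the quadratic form
$Z(u,u)$ is a product of two linear forms. Hence $Z=Y+ba^t$ with columns
$a,b$ and a skew-symmetric matrix~$Y$. Now apply
Proposition~\ref{prop:rankk}, with $k=1$, to $CYC^t+(Cb)(Ca)^t$. Only
the term with $|K|\equiv m\pmod2$ can be non-zero, and its two factors
are minor sums by Lemma~\ref{lem:IW}.

From now on let $\rho=\rk Z>m$ and $\rk(Z+Z^t)\ge3$. We regard $\Delta$
as a function on the space of complex $m\times N$ matrices $C$, whose
rows we denote by $c_1,\dots,c_m$. Let $\mathcal D$ be its zero set.

\medskip
{\it Step 1: $\Delta$ is not zero, and $\mathcal D$ is irreducible.}
The quadric $Z(u,u)=0$ has rank at least~$3$, so it is irreducible of
dimension $N-1$. The subspace $uZ=0$ has dimension $N-\rho\le N-2$.
Hence
$$
\mathcal Q=\{u: Z(u,u)=0,\ uZ\ne0\}
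$$
is irreducible of dimension $N-1$. The set
$$
\mathcal E=\{C: c_1\in\mathcal Q,\ Z(c_1,c_j)=0\text{ for }2\le j\le m\}
$$
is a vector bundle of rank $(m-1)(N-1)$ over $\mathcal Q$. It is
therefore irreducible of dimension $m(N-1)$.

Let $\mathcal N=\{C:\rk(CZ)<m\}$. The map $C\mapsto CZ$ is a linear
surjection onto a copy of the space of $m\times\rho$ matrices. So
$\mathcal N$ has codimension $\rho-m+1\ge2$. We claim that
\begin{equation}\label{eq:D}
\mathcal D=\mathcal N\cup(\GL_m\cdot\,\mathcal E).
\end{equation}
The right-hand side is clearly contained in $\mathcal D$. Conversely,
let $C\in\mathcal D\setminus\mathcal N$. Choose $g\in\GL_m$ whose first
row lies in the left kernel of $CZC^t$. The first row $u$ of $gC$ then
satisfies $uZ(gC)^t=0$. It also satisfies $uZ\neq0$, because
$C\notin\mathcal N$. Thus $gC\in\mathcal E$, which proves \eqref{eq:D}.

The set $\mathcal E$ is stable under the group of all $g\in\GL_m$ with
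first row $(*,0,\dots,0)$, and this group has codimension $m-1$ in
$\GL_m$. Consequently
$$
\dim(\GL_m\cdot\,\mathcal E)\le m(N-1)+(m-1)=mN-1.
$$
By \eqref{eq:D}, $\Delta$ is not the zero polynomial. It follows that
every component of $\mathcal D$ has codimension~$1$, and so none of them
lies in $\mathcal N$. Hence $\mathcal D$ is the closure of the
irreducible set $\GL_m\cdot\,\mathcal E$. This means that $\Delta$ is a
constant multiple of a power of an irreducible polynomial.

\medskip
{\it Step 2: the exponent is $1$.}
It suffices to find a point of $\mathcal D$ at which the differential of
$\Delta$ is not zero.

Step~1, with $m-1$ in place of $m$, provides an $(m-1)\times N$ matrix
$C_0$ with $\det(C_0ZC_0^t)\ne0$. (For $m=1$ take the empty matrix.)
Adding a zero row, we get a point of $\mathcal D$ at which $CZC^t$ has
rank $m-1$. Such points form a non-empty open $\GL_m$-stable subset of
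$\mathcal D$, which must therefore meet $\mathcal E$. The condition
$c_1(Z+Z^t)\neq0$ also defines a non-empty open subset of $\mathcal E$,
since the kernel of $Z+Z^t$ has smaller dimension than $\mathcal Q$. As
$\mathcal E$ is irreducible, some $C\in\mathcal E$ has both properties.

For this $C$, the first row of $CZC^t$ is zero. Only the cofactors
$\lambda_1,\dots,\lambda_m$ of that row can be non-zero, and at least
one of them is. The derivative of $\Delta$ in the direction
$(\dot c_1,\dots,\dot c_m)$ is
$$
\sum_{j=1}^m\lambda_j\bigl(Z(\dot c_1,c_j)+Z(c_1,\dot c_j)\bigr).
$$
If $\lambda_j\ne0$ for some $j\ge2$, we can make this non-zero by
varying $c_j$ alone, because $c_1Z\ne0$. Otherwise it equals
$\lambda_1c_1(Z+Z^t)\dot c_1^{\,t}$ with $\lambda_1\ne0$, which is
non-zero for a suitable $\dot c_1$. Hence $\Delta$ is irreducible.

\medskip
Finally, the matrix $Z$ in \eqref{eq:block} has $\rk Z=\rk X+\rk X'$ and
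$\rk(Z+Z^t)=2\rk(X'+X^t)$. This gives the last assertion of the
theorem.\qed

\section{Proof of Theorem~\ref{thm:main3}}\label{sec:codes}

Let $\Cl_r$ be the complex Clifford algebra with generators
$e_1,\dots,e_r$ and relations $e_i^2=-1$ and $e_ie_j=-e_je_i$ for
$i\ne j$. We identify it with $\bigwedge\C^r$, as a vector space, by
means of the increasing products $e_K$. Left multiplication by
$w\in\C^r$ is then the operator $D(w,w)$ of Section~\ref{sec:rankk}.
Thus Lemma~\ref{lem:Wick} says the following for an $m\times r$ matrix
$W$ with rows $w_1,\dots,w_m$:
\begin{equation}\label{eq:prod}
\Psi(W,Y)=w_1w_2\cdots w_m
\quad\text{if $Y+WW^t$ is lower triangular.}
\end{equation}

Let $\tau(z)$ be the coefficient of $1$ in $z\in\Cl_r$, and let
$z\mapsto z^*$ be the linear anti-automorphism with $e_i^*=-e_i$. Then
$\ip z{z'}=\tau\bigl(z(z')^*\bigr)$. We say that $z$ has {\it degree}
$p$ if it lies in the span of the $e_K$ with $|K|=p$.

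We first define the signs. We have
$$
e_K^2=(-1)^{\binom{|K|+1}2},\qquad
e_Ke_L=(-1)^{|K||L|-|K\cap L|}e_Le_K.
$$
Two members of a doubly even code have an intersection of even size. So
the $e_K$ with $K\in\cC_i$ are commuting involutions. Choose a basis of
$\cC_i$, and let $G_i$ be the group generated by the corresponding
elements $e_K$. For each $K\in\cC_i$ this abelian group contains exactly
one of $\pm e_K$, and it has no other elements. The group
$G=G_1\times G_2$ acts on $\Cl_r$ by $z\mapsto xzy$, $(x,y)\in G$.

Since the codes share no non-zero weight, their sum $\cC_1+\cC_2$ is
direct. In each coset $\cK$ of this sum choose a member $K_0$. Then
\begin{equation}\label{eq:signs}
u_\cK:=\sum_{(x,y)\in G}x\,e_{K_0}\,y=\sum_{K\in\cK}\ep(K)\,e_K
\end{equation}
defines a sign $\ep(K)$ for every $K\subseteq[r]$.

\begin{lemma}\label{lem:key}
Let $z=w_1\cdots w_m$, where $w_i\in\C^r$, and suppose that
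$\nu=\prod_i\ip{w_i}{w_i}$ is not zero. Then
$\sum_\cK\ip z{u_\cK}^2=\nu$, where the sum is over all cosets of
$\cC_1+\cC_2$.
\end{lemma}

\begin{proof}
For every $z\in\Cl_r$ we have
$$
\sum_{(x,y)\in G}xzy=\sum_\cK\ip z{u_\cK}\,u_\cK.
$$
Indeed, by linearity it is enough to take $z=\ep(K)e_K$. This element
lies in the $G$-orbit of the representative $e_{K_0}$ of the coset $\cK$
containing $K$, and so both sides equal $u_\cK$. Pairing the identity
with $z$, we obtain
\begin{equation}\label{eq:avg}
\sum_\cK\ip z{u_\cK}^2=\sum_{(x,y)\in G}\tau(xzyz^*).
\end{equation}

Now let $z$ be as in the statement, so that $z^*=\nu z^{-1}$. For
$v,w\in\C^r$ with $\ip ww\neq0$ we have
$wvw^{-1}=-v+2\ip vw w/\ip ww$. Hence conjugation by $z$ is an algebra
automorphism that preserves $\C^r$. The elements of degree $p$ are
spanned by the antisymmetrised products of $p$ vectors, so conjugation
by $z$ preserves degrees. It follows that
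$\tau(xzyz^*)=\nu\,\tau(x\cdot zyz^{-1})$ vanishes unless $x$ and $y$
have the same degree. By the hypothesis on the weights, this happens
only for $x=y=1$. That term of \eqref{eq:avg} equals~$\nu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main3}]
We claim that, for every $m\times r$ matrix $W$ and every skew-symmetric
$m\times m$ matrix $Y$,
\begin{equation}\label{eq:square}
\det(Y+WW^t)
=\sum_\cK\Bigg(\sum_{K\in\cK}\ep(K)\Pf(W^K\mid Y)\Bigg)^2.
\end{equation}
The right-hand side is $\sum_\cK\ip{\Psi(W,Y)}{u_\cK}^2$. By
Lemma~\ref{lem:tri} we may assume that the triple $(W,W,Y)$ is
triangular. Then the left-hand side is $\prod_i\ip{w_i}{w_i}\ne0$, and
\eqref{eq:square} follows from \eqref{eq:prod} and Lemma~\ref{lem:key}.

All members of a coset have cardinalities of the same parity. The cosets
for which this parity differs from that of $m$ contribute zero, and
$2^{r-1}/|\cC_1+\cC_2|$ cosets remain. To obtain \eqref{eq:main3},
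replace $(W,Y)$ by $(CW,CYC^t)$ in \eqref{eq:square} and use
Lemma~\ref{lem:IW}.
\end{proof}

\begin{remark}
Let $r=4$, let $\cC_1=\{\emptyset,[4]\}$, and let $\cC_2$ be zero. With
$p_K=\Pf(W^K\mid Y)$ and $m$ even, \eqref{eq:square} reads
$$
\det(Y+WW^t)=(p_\emptyset+p_{1234})^2+(p_{12}-p_{34})^2
+(p_{13}+p_{24})^2+(p_{14}-p_{23})^2.
$$
\end{remark}

\section{Proof of Theorem~\ref{thm:main4}}\label{sec:count}

\begin{proof}[Proof of\/ {\rm(a)}]
For every $r'\ge r$ we can write $Z=Y+WW^t$, where $W$ has $r'$ columns,
some of which may be zero. So it is enough to exhibit suitable codes of
some length $r'\ge r$ and to apply Theorem~\ref{thm:main3}. All the
codes named below are described in \cite{MS}.

For $r'=1,2,4,8,9$ let $\cC_2$ be zero. Let $\cC_1$ be zero for
$r'=1,2$, the code $\{\emptyset,[4]\}$ for $r'=4$, and the extended
Hamming code (doubly even, of length~$8$ and dimension~$4$) for
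$r'=8,9$. The resulting numbers of squares are $1,2,4,8,16$. This
settles the case $r\le9$.

The simplex code has length $7$ and dimension $3$, and all its non-zero
weights equal~$4$. Let $\mathcal S_t$ be the direct sum of $t$ copies of
it, viewed as a code of any length at least $7t$. It is doubly even of
dimension $3t$, and its weights are at most~$4t$.

For $r'=24$ let $\cC_1$ be the extended Golay code, which has dimension
$12$ and non-zero weights $8,12,16,24$, and let $\cC_2=\mathcal S_1$.
This gives $2^{23-12-3}=256$ squares.

For the general bound we use the following theorem of MacWilliams,
Sloane and Thompson \cite{MST} (see also \cite[Ch.~19]{MS}). Let
$0<\delta<1/2$ satisfy
$$
-\delta\log_2\delta-(1-\delta)\log_2(1-\delta)<\tfrac12.
$$
Then, for every sufficiently large multiple $r'$ of $8$, there is a
doubly even code of length $r'$ and dimension $r'/2$ all of whose
non-zero weights exceed $\delta r'$.

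The value $\delta=0.11$ is admissible, the left-hand side being
$0.4999\ldots<1/2$. Let $\cC_1$ be such a code, and let
$\cC_2=\mathcal S_t$ with $t=\lfloor0.11\,r'/4\rfloor$. Then $7t\le r'$,
and the two codes share no non-zero weight. The number of squares is
$$
2^{\,r'/2-1-3t}\le2^{\,0.4175\,r'+2}.
$$
For large $r$ choose $r'\le r+7$. The finitely many remaining values of
$r$ are absorbed by the constant~$c$, using the zero codes.
\end{proof}

\begin{proof}[Proof of\/ {\rm(b)}]
We shall specialise $C$ in such a way that the determinant becomes a
product of two sums of $r$ squares. Put $d=m+2r-2$.

We first show that, if $G$ is a $d\times r$ matrix and $T$ is a
$d\times d$ matrix with $T+T^t=2GG^t$, then
\begin{equation}\label{eq:univ}
T=MZM^t\quad\text{for some $d\times N$ matrix $M$.}
\end{equation}
The subspace $R=\{u:u(Z+Z^t)=0\}$ has codimension $r$ in $\C^N$. The
restriction of the form $Z(u,v)$ to $R$ is skew-symmetric, and its rank
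is at least $\rk Z-2r\ge d$. So $R$ contains a subspace $H$ of dimension
at least $d$ on which $Z$ is non-degenerate. We have $Z(h,v)=-Z(v,h)$
for all $h\in H$ and $v\in\C^N$. Hence the left and right orthogonal
complements of $H$ are the same space $H^\perp$, and
$\C^N=H\oplus H^\perp$.

Since $H\subseteq R$, the form $Z+Z^t$ has rank $r$ on $H^\perp$. Thus
there is an $r\times N$ matrix $E$ with rows in $H^\perp$ such that
$E(Z+Z^t)E^t=2\Id_r$. Put $M_0=GE$. The matrix $T-M_0ZM_0^t$ is
skew-symmetric of rank at most $d\le\dim H$. By the normal form of
skew-symmetric matrices, it equals $M_1ZM_1^t$ for some matrix $M_1$
with rows in $H$. Then $M=M_0+M_1$ satisfies~\eqref{eq:univ}.

Now let the rows of $G$ be $e_1,\dots,e_r$, then $e_1,\dots,e_r$ again,
and then $m-2$ copies of $e_1$. Let $T$ be the lower triangular matrix
with $T+T^t=2GG^t$. Its first two diagonal blocks of size $r$ equal
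$\Id_r$, and its remaining diagonal entries equal~$1$. For row vectors
$x,y$ of length $r$, let $C'$ be the $m\times d$ block diagonal matrix
with blocks $x$, $y$, $\Id_{m-2}$, and put $C=C'M$. Then
$CZC^t=C'T(C')^t$ is lower triangular with diagonal entries
$xx^t,yy^t,1,\dots,1$.

The first row of $C$ is linear in $x$, the second is linear in $y$, and
the others are constant. Every minor sum of $C$ is therefore bilinear in
$x$ and~$y$. With $s=\sigma_m(Z)$, we obtain complex bilinear forms
$f_1,\dots,f_s$ such that
\begin{equation}\label{eq:comp}
(x_1^2+\dots+x_r^2)(y_1^2+\dots+y_r^2)=\sum_{j=1}^sf_j(x,y)^2.
\end{equation}

The rest of the argument is standard in the theory of composition
formulae \cite[Chs.~12 and~14]{Shapiro}. For real non-zero $x$ and $y$,
taking real parts in \eqref{eq:comp} shows that
$\sum_j(\operatorname{Re}f_j(x,y))^2>0$. So the real parts of the $f_j$
define a bilinear map $\R^r\times\R^r\to\R^s$ without zero divisors. By
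Hopf's theorem \cite{Hopf}, the existence of such a map implies
$$
(\xi+\zeta)^s=0\quad\text{in }\mathbb F_2[\xi,\zeta]/(\xi^r,\zeta^r).
$$
For $r=1$ the claim $s\ge1$ is clear. Otherwise let $q$ be the power of
$2$ with $q<r\le2q$. All binomial coefficients $\binom{2q-1}i$,
$0\le i\le 2q-1$, are odd. Hence $(\xi+\zeta)^{2q-1}$ contains the
non-zero monomial $\xi^q\zeta^{q-1}$, and so
$s\ge2q=2^{\lceil\log_2r\rceil}$.
\end{proof}

\section{Applications}\label{sec:appl}

\subsection{Byun's formula with hypercomplex weights}

In \eqref{eq:Byun} all end points of the paths have weight~$1$. We may
instead give them weights in a normed division algebra.

\begin{corollary}\label{cor:oct}
Let $z_1,\dots,z_N$ be real numbers, complex numbers, quaternions or
octonions. Let $Z$ be the upper triangular matrix with $Z_{i,i}=|z_i|^2$
and $Z_{i,j}=2\operatorname{Re}(z_i\bar z_j)$ for $i<j$. Then, for every
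real $m\times N$ matrix $C$,
$$
\Bigg|\sum_{1\le i_1<\dots<i_m\le N}\det\bigl(C^{\{i_1,\dots,i_m\}}\bigr)\,
z_{i_1}\bigl(\bar z_{i_2}(z_{i_3}(\bar z_{i_4}\cdots))\bigr)\Bigg|^2
=\det(CZC^t).
$$
Here every second factor is conjugated, and the product is bracketed
from the right.
\end{corollary}

\begin{proof}
Identify the algebra $\mathbb A$ in question with Euclidean space
$\R^r$, where $r\in\{1,2,4,8\}$. For $z\in\mathbb A$ define an operator
on $\mathbb A^2$ by $\Gamma(z)(u,v)=(-\bar zv,zu)$. Then
$\Gamma(z)^2=-|z|^2$ and $|\Gamma(z)\xi|=|z|\,|\xi|$. By the first
property, $\Gamma$ extends to a representation of the real Clifford
algebra. By the second property, \eqref{eq:prod} and
Lemma~\ref{lem:tri}, we have
\begin{equation}\label{eq:norm}
\bigl|\Gamma(\Psi(W,Y))\,\xi\bigr|^2=\det(Y+WW^t)\,|\xi|^2
\end{equation}
for every real $m\times r$ matrix $W$ and every real skew-symmetric
$m\times m$ matrix~$Y$.

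Now let $W$ be the $N\times r$ matrix with rows $z_1,\dots,z_N$. Then
$Y=Z^t-WW^t$ is skew-symmetric, and all principal submatrices of
$Y+WW^t=Z^t$ are lower triangular. Lemma~\ref{lem:IW} and
\eqref{eq:prod} give
$$
\Gamma\bigl(\Psi(CW,CYC^t)\bigr)=\sum_{i_1<\dots<i_m}
\det\bigl(C^{\{i_1,\dots,i_m\}}\bigr)\,
\Gamma(z_{i_1})\cdots\Gamma(z_{i_m}).
$$
Take $\xi=(1,0)$ if $m$ is odd and $\xi=(0,1)$ if $m$ is even. Then
$$
\Gamma(z_{i_1})\cdots\Gamma(z_{i_m})\,\xi
=\bigl(0,\,(-1)^{\lfloor m/2\rfloor}
z_{i_1}(\bar z_{i_2}(z_{i_3}\cdots))\bigr).
$$
The claim is now \eqref{eq:norm} for the pair $(CW,CYC^t)$, because
$\det(CZ^tC^t)=\det(CZC^t)$.
\end{proof}

Byun's formula \eqref{eq:Byun} is the case $z_1=\dots=z_N=1$.

\subsection{A short Cauchy--Binet formula}

The Cauchy--Binet formula writes the Gram determinant $\det(CC^t)$ as a
sum of $\binom Nm$ squares. Take $r=N$, $W=\Id_N$ and $Y=O$ in
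Theorem~\ref{thm:main3}. Then $\Pf(W_{I,K}\mid Y_{I,I})$ is $1$ for
$K=I$ and $0$ otherwise, and we obtain the following.

\begin{corollary}
For codes $\cC_1,\cC_2$ of length $N$ as in Theorem~\ref{thm:main3}, and
every $m\times N$ matrix $C$, we have
$$
\det(CC^t)
=\sum_\cK\Bigg(\sum_{I\in\cK,\ |I|=m}\ep(I)\det C^I\Bigg)^2.
$$
\end{corollary}

For a $12\times24$ matrix, the Golay code and the simplex code thus
collect the $2\,704\,156$ maximal minors into at most $256$ signed sums.

\subsection{Products of sums of squares}

The Hurwitz--Radon theorem provides an identity that writes a sum of $r$
squares times a sum of $s$ squares as a sum of $s$ squares of bilinear
forms. The least possible $s$ has order $2^{r/2}$, and it equals $2048$
for $r=24$; see \cite{Shapiro}. By iteration, a product of any number of
sums of $r$ squares is a sum of $s$ squares of multilinear forms. Far
fewer squares suffice.

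\begin{corollary}
For all $m$ and $r$, the product
$\prod_{i=1}^m(w_{i,1}^2+\dots+w_{i,r}^2)$ is a sum of at most
$c\cdot2^{0.42r}$ squares of forms that have integer coefficients and
are linear in each of the vectors $w_1,\dots,w_m$. Here $c$ is an
absolute constant. For $r\le24$, at most $256$ squares are needed.
\end{corollary}

\begin{proof}
Use Lemma~\ref{lem:key} with the codes of Section~\ref{sec:count},
appending zero coordinates to the $w_i$ if necessary. The forms are
$\ip{w_1\cdots w_m}{u_\cK}$. They vanish on the cosets whose parity
differs from that of~$m$. The identity of the lemma is polynomial, so it
also holds when $\nu=0$.
\end{proof}

\end{document}
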